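\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin = 2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\imp}{\mathbin{\rightarrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MTL}{\mathbb{MTL}_\mathrm{to}}
\newcommand{\IMTL}{\mathbb{IMTL}_\mathrm{to}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Exact complexity theorems for the propositional and S5-modal logics of left-continuous t-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine the complexity of the S5-modal expansion of MTL, the logic of left-continuous t-norms. This expansion is the one-variable fragment of first-order MTL. We show that both its set of theorems and its finite consequence relation are coNEXPTIME-complete. The lower bound needs no modalities, so MTL itself is coNEXPTIME-complete. The results come from properties of cuts of free commutative monoids: a linear representation on residue classes, a reduction of infinite models to five positions, and a doubly exponential bound on generators. The same theorems hold for the involutive logic IMTL and for models with bounded universe.
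\end{abstract}

\section{Introduction}

Hájek \cite{Hajek98} turned each of his fuzzy logics into an S5-modal logic by reading $\square$ as an infimum and $\lozenge$ as a supremum. We use the formulation of Castaño, Díaz Varela and Savoy \cite{CDS24}, but over a wider class of algebras. An {\em MTL-chain} is a bounded totally ordered set with a commutative monoid operation $*$ whose unit is the top element $1$ and which has a residuum: $a*b \leq c$ if and only if $a \leq b \imp c$. It is an {\em IMTL-chain} if the negation $\neg a := a \imp 0$ is an involution. We write $\MTL$ and $\IMTL$ for these two classes, and $\mathbb{T}$ for the class of MTL-chains on the real interval $[0,1]$, that is, of left-continuous t-norms.

Formulas are built from propositional variables with $\wedge,\vee,*,\imp,0,1,\square,\lozenge$. A {\em structure} over a class $\mathbb{C}$ of MTL-chains is a triple $\mathbf{K} := \langle X,e,\mathbf{A}\rangle$, where $X \neq \emptyset$, $\mathbf{A} \in \mathbb{C}$, and $e$ gives each variable a value in $A$ at each point $\xi \in X$. The propositional connectives are evaluated pointwise, and
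\[
\|\square \psi\|_{\xi} := \inf_{\xi' \in X} \|\psi\|_{\xi'}, \qquad \|\lozenge \psi\|_{\xi} := \sup_{\xi' \in X} \|\psi\|_{\xi'}.
\]
The structure is {\em safe} if all these values exist. We write $\Gamma \vDash_{\mathrm{S5}(\mathbb{C})} \varphi$ if $\varphi$ is constantly $1$ in each safe structure over $\mathbb{C}$ in which the members of $\Gamma$ are constantly $1$. We speak of {\em finite consequence} if $\Gamma$ is finite, and of {\em theorems} if $\Gamma$ is empty. The logic $\mathrm{S5}(\mathbb{C})$ is a notational variant of the one-variable fragment of the first-order logic of $\mathbb{C}$ (see \cite{CMT23}). On formulas without modalities, $\MTL$ and $\IMTL$ give the logics MTL and IMTL of Esteva and Godo \cite{EG01}, and $\mathbb{T}$ also gives MTL \cite{JM02}.

For the \L ukasiewicz t-norm, \cite{CDS24} reduces the finite consequence relation to finite structures in two steps. First, all infima and suprema can be assumed to be attained. Second, finitely many truth values can be moved into a finite \L ukasiewicz chain. Hence a countermodel has a short description by linear inequalities. The S5-modal logic of the Gödel t-norm is coNP-complete \cite{CMRR17}, and so is the propositional logic of all continuous t-norms \cite{BHMV02}.

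In this article we ask what replaces those two steps for left-continuous t-norms. The first one is false: $\neg\square p \imp \lozenge \neg p$ holds whenever the infimum is attained, but it fails for the Gödel t-norm when $p$ takes the values $1,\frac12,\frac13,\ldots$. The second one has a counterpart, obtained by the method of Blok and van Alten \cite{BvA02}, which shows that MTL is decidable (see \cite{CMM10}) but comes with no explicit size bound. The complexity of MTL is a long-standing problem of the area (see \cite{Hanikova11}). Balasubramanian, Lang and Ramanayake \cite{BLR21} gave a hyper-Ackermannian upper bound, and Balasubramanian, Greati and Ramanayake \cite{BGR26} lowered it to an Ackermannian one. The best published lower bound that we know is coNP-hardness. We give the exact answer, with and without modalities.

\begin{maintheorem}
Let $\mathbb{C}$ be $\mathbb{T}$, $\MTL$ or $\IMTL$. The set of theorems and the finite consequence relation of $\mathrm{S5}(\mathbb{C})$ are {\rm coNEXPTIME}-complete. The same is true of the propositional logics {\rm MTL} and {\rm IMTL}.
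\end{maintheorem}

The upper bound is Theorem \ref{TEO: upper} and the lower bound is Theorem \ref{TEO: lower}. Completeness refers to polynomial-time many-one reductions. Thus the modalities add nothing to the complexity of MTL, although they force infinite models. We also bound the size of finite countermodels for MTL (Corollary \ref{COR: finite}) and treat bounded universes (Corollary \ref{COR: bounded}).

Our method is algebraic. We replace a chain by the set of monomials, in some given elements, whose value is $0$. Such a set is what we call a {\em cut}. For Boolean functions the defining condition is the 2-asummability of threshold logic, which is known to be weaker than linear separability (see \cite{Muroga71}). We show that a cut is nevertheless linearly separable on each residue class for a small modulus (Theorem \ref{TEO: linear}). In place of points where the suprema are attained we use a sequence of better and better approximations, and we show that five terms of this sequence suffice (Theorems \ref{TEO: extension} and \ref{TEO: models}). We then bound the generators of the cut (Theorem \ref{TEO: small}). The result has doubly exponential size, but the linear representation describes it with exponentially many bits. Total preorders on finitely generated commutative monoids have recently been studied by Draisma, Metcalfe and Santschi \cite{DMS26}, who prove that the universal theory of totally ordered commutative monoids is decidable. We do not use their results.

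We take for granted elementary convexity and the phase semantics of Girard \cite{Girard87}, and we quote three further results. Every countable MTL-chain embeds into a member of $\mathbb{T}$ by a map that preserves all existing infima and suprema \cite{MO02}. The solvability in integers of a system of linear inequalities with $n$ unknowns and binary length $L$ can be decided in time $n^{O(n)}L^{O(1)}$ \cite{Kannan87}. Finally, satisfiability is NEXPTIME-complete for 3CNF formulas given by a circuit that computes each clause from its binary index \cite[Chapter 20]{Papadimitriou94}.

\section{The upper bound for S5-modal logics based on MTL-chains}

\subsection{Algebraic results}

This section contains the facts about cuts that do not mention formulas. We first relate cuts to chains and prove the linear representation. We then study cuts whose generators are arranged in a homogeneous sequence, and we end with a lemma on their minimal elements.

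\subsubsection*{Basic definitions and results}

Let $W$ be a free commutative monoid. We regard its elements as finitely supported functions into $\N = \{0,1,\ldots\}$, with pointwise sum and order. A {\em cut} of a set $C \subseteq W$ is a set $J \subseteq C$ such that
\[
a+a' \neq b+b' \qquad \text{for all } a,a' \in J \text{ and } b,b' \in C \setminus J.
\]
A {\em step} of $J$ is a difference $a-b$ with $a \in J$ and $b \in C \setminus J$. The definition says precisely that, if $v$ is a step, $c \in J$ and $c+v \in C$, then $c+v \in J$. Two elements have the same {\em colour} if both belong to $J$ or neither does.

For $J \subseteq W$ and $u,v \in W$ put
\[
u \preceq v \quad \text{if and only if} \quad x+u \in J \text{ implies } x+v \in J \text{ for every } x \in W.
\]
This is a preorder compatible with the sum. We write $u \sim v$ if $u \preceq v \preceq u$. If $J$ is increasing for the pointwise order, then $u \leq v$ implies $u \preceq v$.

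For $Y \subseteq W$ let $Y^\perp := \{u \in W: u+Y \subseteq J\}$. Let $\mathbf{A}(J)$ be the family of all sets of the form $Y^\perp$, ordered by inclusion, with the operations $Y*Y' := (Y+Y')^{\perp\perp}$ and $\neg Y := Y^\perp$. We write $\overline{u} := \{u\}^{\perp\perp}$.

\begin{lemma} \label{LEMA: basic}
\
\begin{enumerate}[$(1)$] \itemsep0em
\item If $\mathbf{A}$ is an MTL-chain, $h\colon W \to \langle A,*,1\rangle$ is a homomorphism and $c \in A$, then $\{x: h(x) \leq c\}$ is an increasing cut of $W$.
\item A set $J \subseteq W$ is a cut of $W$ if and only if $\preceq$ is total.
\item If $J$ is an increasing cut of $W$, then $\mathbf{A}(J)$ is a complete IMTL-chain, in which $\sup_i Y_i = (\bigcap_i Y_i^\perp)^\perp$ and $\overline{u+v} = \overline{u}*\overline{v}$. Its top is $\overline{0} = W$ and its bottom is $J$. Moreover, $\overline{u}$ is the bottom if and only if $u \in J$.
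\end{enumerate}
\end{lemma}

\begin{proof}
If $a+a' = b+b'$, let $u$ and $v$ be the positive and negative parts of $a-b = b'-a'$. Then there are $x,x' \in W$ with
\[
a = x+u, \qquad b = x+v, \qquad a' = x'+v, \qquad b' = x'+u.
\]
If $h(v) \leq h(u)$, then $h(b) \leq h(a)$; otherwise $h(b') \leq h(a')$. This proves (1). The same equations turn a failure of the cut condition into a pair $u,v$ of incomparable elements, and conversely. This proves (2).

For any $J \subseteq W$, the family $\mathbf{A}(J)$ is the algebra of facts of the phase space $\langle W,J\rangle$ \cite{Girard87}. It is a complete commutative residuated lattice with unit $\overline{0}$ and involution $Y^\perp = Y \imp J$, and it satisfies the stated formulas for suprema and products. Its members are increasing for $\preceq$, so by (2) they form a chain. Since $J$ is increasing, we have $\overline{0} = J^\perp = W$, and the least member is $W^\perp = J$. Finally, $\overline{u}$ is the least member that contains $u$.
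\end{proof}

\subsubsection*{Linear representation}

In the next two results $d \geq 1$, and $M$ is the least power of $2$ greater than $d$. Thus $M \leq 2d$.

\begin{theorem} \label{TEO: linear}
Let $J$ be a cut of $\N^d$ and let $\Lambda \subseteq \N^d$ be a residue class modulo $M$. Then $\Lambda \cap J$ and $\Lambda \setminus J$ have disjoint convex hulls.
\end{theorem}

\begin{proof}
Suppose not. Then $0$ is in the convex hull of the differences $a-b$, where $a \in \Lambda \cap J$ and $b \in \Lambda \setminus J$. By Carathéodory's theorem it is a rational convex combination of at most $d+1$ of them. Splitting terms and clearing denominators, we get
\[
\sum_{l=1}^M n_l (a_l-b_l) = 0
\]
with $a_l \in \Lambda \cap J$, $b_l \in \Lambda \setminus J$ and positive integers $n_l$.

By the cut condition, an integer midpoint of two points of the same colour has that colour. Averaging in pairs $\log_2 M$ times, we see that $a := \frac1M \sum a_l$ and $b := \frac1M \sum b_l$ are integer points with $a \in J$ and $b \notin J$. Each $u_l := (a_l-b_l)/M$ is a step, because the sequence $b_l, b_l+u_l, \ldots, a_l$ enters $J$ at some moment. Also $a = b+\sum u_l$ and $\sum n_lu_l = 0$.

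We now walk from $a$ to $b$ using these steps. List the pairs $(l,i)$ with $1 \leq i < n_l$ in non-decreasing order of $i/n_l$. Start at $a$, and add $u_l$ for each pair $(l,i)$ in turn. After a pair with ratio $\lambda$, the current point is $b+\sum t_lu_l$, where $\lambda n_l \leq t_l \leq \lambda n_l+1$ for every $l$. With $\theta_l := t_l-\lambda n_l \in [0,1]$, this point equals
\[
b+\sum_l \theta_lu_l = \frac1M \sum_l \bigl((1-\theta_l)b_l+\theta_la_l\bigr).
\]
Hence the walk stays in $\N^d$, and therefore in $J$. But it ends at $b+\sum n_lu_l = b$, a contradiction.
\end{proof}

As a consequence, the thresholds of a cut along one coordinate have few orders of magnitude.

\begin{lemma} \label{LEMA: scales}
Let $J$ be a cut of $\N^d$, $g$ a unit vector, $B$ a positive integer and $R := (d+1)!\,B^d$. For each $s \in \{0,\ldots,B\}^d$ whose $g$-coordinate is $0$, let $f(s)$ be the least $n$ with $s+ng \in J$, if there is one. Then the values of $f$ that are at least $M$ can be covered by $dM^d$ intervals of the form $[a,Ra]$.
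\end{lemma}

\begin{proof}
Consider those $s$ with $f(s) \geq M$ for which $s+f(s)g$ lies in a fixed residue class modulo $M$. It suffices to cover their values by $d$ intervals. By Theorem \ref{TEO: linear}, some affine function is positive at the finitely many points $s+f(s)g$ and negative at the points $s+(f(s)-M)g$. Its $g$-coefficient is positive. Dividing by it, we obtain an affine function $\ell$ with
\[
0 \leq f(s)-M < \ell(s) < f(s).
\]
If $d$ intervals do not suffice, a greedy choice gives $s_0,\ldots,s_d$ with $f(s_{i+1}) > Rf(s_i)$. The $d+1$ vectors $(1,s_i)$ lie in a space of dimension $d$. By Cramer's rule they satisfy a non-trivial relation $\sum c_i(1,s_i) = 0$ with integers $|c_i| \leq d!\,B^d$. Let $j$ be the last index with $c_j \neq 0$. Then $j \geq 1$ and $\sum c_i\ell(s_i) = 0$, so
\[
f(s_j) < M+\ell(s_j) \leq M+d \cdot d!\,B^df(s_{j-1}) \leq Rf(s_{j-1}),
\]
a contradiction.
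\end{proof}

\subsubsection*{Homogeneous cuts}

Fix a set of $k \geq 1$ {\em types}, which we identify with the unit vectors of $\N^k$. The elements of $\N^k$ are called {\em letters}. For a totally ordered set $Q$ of {\em positions}, let $W(Q)$ be the monoid of finitely supported maps $Q \to \N^k$. Its elements are called {\em words}. We write $y[p]$ for the word with the letter $y$ at position $p$ and $0$ elsewhere. We put $[r] := \{1,\ldots,r\}$ and $W(r) := W([r])$.

A non-decreasing map $\pi\colon Q \to Q'$ induces a homomorphism $W(Q) \to W(Q')$, given by $y[p] \mapsto y[\pi(p)]$ and denoted by $x \mapsto \pi x$. An {\em embedding} of positions is a strictly increasing map. We call $J \subseteq W(Q)$ a {\em homogeneous cut} if the following hold for all $r$ and all $u,v \in W(r)$, where $\iota$ ranges over the embeddings $[r] \to Q$:
\begin{enumerate}[(H1)] \itemsep0em
\item all the words $\iota u$ have the same colour;
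\item either $\iota u \preceq \iota v$ for every $\iota$, or $\iota v \preceq \iota u$ for every $\iota$.
\end{enumerate}
By (H2) and Lemma \ref{LEMA: basic}, $J$ is indeed a cut. For $Q = \Q$, condition (H1) says that $J$ is invariant under the order automorphisms of $\Q$. Then $\preceq$ is invariant too, so every cut of $W(\Q)$ that satisfies (H1) is homogeneous. Its intersection with $W(5)$ is a homogeneous cut of $W(5)$. We will show that every homogeneous cut of $W(5)$ arises in this way.

By (H2), each letter $y$ is {\em rising}, meaning that $y[p] \preceq y[q]$ for all $p<q$, or {\em falling}, meaning that $y[q] \preceq y[p]$ for all $p<q$. The next lemma says that the colour of a word is decided by a single gap between its letters.

\begin{lemma} \label{LEMA: decisive}
Let $J$ be a homogeneous cut of $W(5)$ and let $y_1,\ldots,y_r$ be letters, $r \geq 2$. There is $g$ with $1 \leq g<r$ such that all the words
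\[
y_1[p_1]+\cdots+y_r[p_r], \qquad \text{where } p_i \in [5] \text{ and } \max_{i \leq g} p_i < \min_{i>g} p_i,
\]
have the same colour.
\end{lemma}

\begin{proof}
We use induction on $r$. The case $r=2$ is (H1), so let $r \geq 3$. Put $a := y_1$ and $b := y_r$. In $W(4)$, let $(a^-,a^+)$ be $(a[1],a[2])$ if $a$ is rising, and $(a[2],a[1])$ otherwise. Define $(b^-,b^+)$ likewise with the positions $3$ and $4$. By (H2), we have
\begin{equation} \label{EQ: domination}
\iota(a^-+b^+) \preceq \iota(a^++b^-) \qquad \text{for every embedding } \iota\colon [4] \to [5],
\end{equation}
or else the opposite inequality holds for every $\iota$. Reversing the order of the positions and of the letters exchanges the two cases, so we assume \eqref{EQ: domination}.

Apply the induction hypothesis to $y_1,\ldots,y_{r-2},y_{r-1}+y_r$. We get an index $g \leq r-2$ and a colour $c$. We show that every word $x$ as in the statement, for this $g$, has colour $c$. Call $y_1,\ldots,y_g$ the left letters and the others the right letters.

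Suppose first that the left letters occupy at most two positions, and so do the right letters. By (H1) we may assume that $a$ is at position $2$, that the left letters are in $\{1,2,3\}$, and that the right letters are in $\{4,5\}$. For $p \in \{1,3\}$, obtain $x^{(p)}$ from $x$ by moving $a$ to $p$ and moving $b$ to the position of $y_{r-1}$. Both words have colour $c$ by the induction hypothesis. Use \eqref{EQ: domination} for the embeddings with ranges $\{1,2,4,5\}$ and $\{2,3,4,5\}$. If $a$ is rising, we get
\[
a[1]+b[q'] \preceq a[2]+b[q] \preceq a[3]+b[q'] \qquad \text{for all } q,q' \in \{4,5\};
\]
otherwise we get the reverse inequalities. Hence $x$ lies between $x^{(1)}$ and $x^{(3)}$ for $\preceq$, and it has colour $c$.

In general, there is $t$ such that the left letters are in the interval $\{1,\ldots,t\}$ and the right letters are in $\{t+1,\ldots,5\}$. Every letter is rising or falling. Moving each one to a suitable end of its interval, we obtain words $x'$ and $x''$ with $x' \preceq x \preceq x''$. Both have colour $c$ by the previous paragraph, and so does $x$.
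\end{proof}

A non-decreasing map $\pi\colon \Q \to [5]$ {\em jumps at} $q$ if $\pi(q)<\pi(q')$ for all $q'>q$. Given at most four rationals, there is a map that jumps at all of them.

\begin{theorem} \label{TEO: extension}
Let $J$ be a homogeneous cut of $W(5)$. There is a homogeneous cut $\widehat{J}$ of $W(\Q)$ such that:
\begin{enumerate}[$(1)$] \itemsep0em
\item for each $x \in W(\Q)$ there is $q_x \in \Q$ such that, whenever $\pi$ jumps at $q_x$, we have $x \in \widehat{J}$ if and only if $\pi x \in J$;
\item $\widehat{J} \cap W(5) = J$;
\item if $J$ is increasing, so is $\widehat{J}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $q$ {\em decisive} for $x$ if the words $\pi x$, for $\pi$ jumping at $q$, all have the same colour. If the support of $x$ is $p_1<\cdots<p_r$ with $r \geq 2$, then some $p_g$ with $g<r$ is decisive by Lemma \ref{LEMA: decisive}. If $r \leq 1$, every rational is decisive by (H1). Any two decisive points give the same colour, since some $\pi$ jumps at both. Put $x$ in $\widehat{J}$ if this colour is membership in $J$. Then (1) holds, and $\widehat{J}$ is invariant under the automorphisms of $\Q$.

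Given four words, we can choose one $\pi$ that preserves all their colours. Since $\pi$ also preserves sums, $\widehat{J}$ is a cut and (3) holds. For (2), use the map $\pi$ that jumps at $1,2,3,4$, which fixes the words of $W(5)$.
\end{proof}

\subsubsection*{Minimal elements}

A {\em weight} is a function $w$ from the types to $[0,1]$. We extend it additively to letters and words, ignoring positions. Minimal elements are always taken in the pointwise order.

\begin{lemma} \label{LEMA: gap}
Let $J$ be an increasing homogeneous cut of $W(5)$, let $S$ be a proper subset of the set of types, and let $B \geq 2$ be an integer. Suppose that, in every minimal element of $J$, the coordinates with type in $S$ are at most $B$. Then there are a type $z \notin S$, a weight $w$ with $w(z)=1$, and an integer $T \geq 2$ with
\[
\log T \leq (2k)^{O(k)} \log B,
\]
such that no minimal element of $J$ has weight in the interval $(T,3T]$.
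\end{lemma}

\begin{proof}
Throughout the proof, $\preceq$ is the preorder of $\widehat{J}$. Comparisons between letters placed at a common position do not depend on that position. Choose $z \notin S$ such that $e[p] \preceq z[p]$ for all types $e \notin S$. Reversing the positions if necessary, we assume that $z$ is rising.

Put $r_z := 1$. For the other types $e \notin S$ put $r_e := \sup\{n: ne[p] \preceq z[p]\}$, so that $1 \leq r_e \leq \infty$. If $r_e$ is finite, then $r_ee[p] \preceq z[p] \preceq (r_e+1)e[p]$. Let $w(e) := 1/r_e$ for $e \notin S$, and $w(e) := 0$ for $e \in S$. For a letter $y$, let $y^\circ$ be the result of deleting its types in $S$. Grouping the copies of each type, we obtain
\begin{equation} \label{EQ: exchange}
\alpha(y)z[p] \preceq y^\circ[p] \preceq \beta(y)z[p], \qquad \alpha(y) \geq \tfrac12 w(y)-k, \qquad \beta(y) \leq w(y)+k,
\end{equation}
where $\alpha(y) := \sum_{e \notin S} \lfloor y(e)/(r_e+1)\rfloor$ and $\beta(y) := \sum_{e \notin S} (\lfloor y(e)/r_e\rfloor+1)$.

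Let $x = x_1[1]+\cdots+x_5[5]$ be a minimal element of $J$ with $w(x) \geq 128k$. We will compare $w(x)$ with a threshold as in Lemma \ref{LEMA: scales}. Let $p$ be the first position with $w(x_p) \geq 2k+9$. Obtain $x'$ from $x$ by removing, at position $p$, one copy of a type outside $S$. By minimality and the choice of $z$,
\[
x' \notin J \qquad \text{and} \qquad x'+z[p] \in J.
\]

We claim that, for each integer $q$ with $p<q \leq 5$,
\begin{equation} \label{EQ: merge}
x_q[q] \preceq x_q[p]+z[p] \qquad \text{and} \qquad x_q[p] \preceq x_q[q]+z[p].
\end{equation}
Suppose that $x_q[t_1]+z[t] \preceq x_q[t_2]$ for some distinct rationals $t_1,t_2>t$. By invariance, the same holds with $t=p$, $t_1=q$ and $t_2$ one of $q \pm \frac12$. Since $x'+z[p] \in J$, moving the letter $x_q$ of $x'$ from $q$ to $t_2$ gives a word in $\widehat{J}$. This word has the same sequence of letters as $x'$, which contradicts (H1). By totality, therefore, $x_q[t_2] \preceq x_q[t_1]+z[t]$ for all distinct $t_1,t_2>t$. Take $\{t_1,t_2\}=\{p,q\}$ and $t<p$. Since $z[t] \preceq z[p]$, we get \eqref{EQ: merge}.

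Obtain $s$ from $x$ by moving the letters after $p$ to $p$ and then deleting all types outside $S$. The coordinates of $s$ are at most $5B$. Use the first inequality in \eqref{EQ: merge}, then \eqref{EQ: exchange} and the fact that $z$ is rising. This gives
\[
x \preceq s+\Bigl(4+\sum_{q=1}^5 \beta(x_q)\Bigr)z[p].
\]
For the other direction, start from $x'$. Delete the types outside $S$ before position $p$, and replace those at $p$ by $\alpha(x'_p) \geq 4$ copies of $z$. By \eqref{EQ: merge}, four of these copies pay for moving the later letters to $p$. Applying \eqref{EQ: exchange} to those letters, we get
\[
s+\Bigl(\sum_{q=p}^5 \alpha(x'_q)-4\Bigr)z[p] \preceq x'.
\]
Hence there is a least $f$ with $s+fz[p] \in J$, and it satisfies
\[
\tfrac12\bigl(w(x)-4(2k+9)-1\bigr)-5k-4 < f \leq w(x)+5k+4.
\]
Since $w(x) \geq 128k$, it follows that $\frac14w(x) \leq f \leq 2w(x)$. In particular, $f \geq 32k$.

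Apply Lemma \ref{LEMA: scales} with $d := 5k$, the bound $5B$, and each of the five unit vectors $z[p]$. Here $M \leq 10k$ and $R = (d+1)!\,(5B)^d$. We conclude that the weights of the minimal elements of $J$ are covered by $[0,128k]$ together with $5dM^d$ intervals of the form $[a,8Ra]$. These meet at most $(2k)^{O(k)}\log B$ of the intervals $(3^t,3^{t+1}]$, $t=1,2,\ldots$. Take $T := 3^t$ for the first one that they miss.
\end{proof}

\subsection{Representation of structures by cuts}

Over IMTL-chains we have $a \imp b = \neg(a*\neg b)$ and the De Morgan laws, including the one for $\square$ and $\lozenge$. Thus every formula can be rewritten, with a linear increase in size, in the language $\{1,*,\vee,\neg,\lozenge\}$.

Fix two formulas $\gamma,\delta$ in this language, and let $\Sigma$ be the set of their subformulas. We call the pair $(\gamma,\delta)$ {\em satisfiable} if there is a structure over an IMTL-chain in which all members of $\Sigma$ have values, $\gamma$ is $0$ at every point, and $\delta$ is not $0$ at some point.

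Let $\lozenge\psi_1,\ldots,\lozenge\psi_m$ be the members of $\Sigma$ that begin with $\lozenge$. As types we take the pairs $(\psi,j)$ with $\psi \in \Sigma$ and $0 \leq j \leq m$, so $k = (m+1)|\Sigma|$. Each position will carry $m+1$ points: one for $\delta$, and one approximating each supremum. For $\xi = (j,p) \in \{0,\ldots,m\} \times Q$, let $\gen{\psi}_\xi$ be the word consisting of one copy of the type $(\psi,j)$ at position $p$.

A homogeneous cut $J$ of $W(Q)$ is {\em adequate} if the following hold for all formulas of $\Sigma$ of the forms shown, all $\xi,\xi'$, all $p \in Q$ and all words $x,x'$:
\begin{enumerate}[(C1)] \itemsep0em
\item $J$ is increasing, $\gen{\gamma}_\xi \in J$ and $\gen{\delta}_{(0,p)} \notin J$;
\item $\gen{1}_\xi \sim 0$ and $\gen{\psi*\chi}_\xi \sim \gen{\psi}_\xi+\gen{\chi}_\xi$;
\item $x+\gen{\psi\vee\chi}_\xi \in J$ if and only if $x+\gen{\psi}_\xi \in J$ and $x+\gen{\chi}_\xi \in J$;
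\item $\gen{\psi}_\xi+\gen{\neg\psi}_\xi \in J$; and if $x+\gen{\psi}_\xi \in J$ and $x'+\gen{\neg\psi}_\xi \in J$, then $x+x' \in J$;
\item if $x+\gen{\lozenge\psi_j}_\xi \in J$, then $x+\gen{\psi_j}_{\xi'} \in J$;
\item if the support of $x$ lies strictly before $p$ and $x+\gen{\psi_j}_{(j,p)} \in J$, then $x+\gen{\lozenge\psi_j}_\xi \in J$.
\end{enumerate}

\begin{theorem} \label{TEO: models}
The following conditions are equivalent:
\begin{enumerate}[$(1)$] \itemsep0em
\item $(\gamma,\delta)$ is satisfiable;
\item $W(5)$ has an adequate cut;
\item $(\gamma,\delta)$ is satisfiable in a structure with countable universe over a complete IMTL-chain.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1).

Assume (1) and fix a structure that shows it. We choose points $\xi_{j,n}$, for $0 \leq j \leq m$, by recursion on $n \in \N$. Let $\xi_{0,n}$ be a point where $\delta$ is not $0$. For $j \geq 1$, choose $\xi_{j,n}$ so that
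\begin{equation} \label{EQ: approximation}
b*\|\lozenge\psi_j\| \neq 0 \quad \text{implies} \quad b*\|\psi_j\|_{\xi_{j,n}} \neq 0
\end{equation}
for every product $b$ of at most $n$ values $\|\psi\|_{\xi_{i,n'}}$ with $\psi \in \Sigma$ and $n'<n$. This is possible because there are finitely many such $b$, and $b*a \neq 0$ means $a>\neg b$. Let $h_n$ be the homomorphism from letters to truth values that sends the type $(\psi,j)$ to $\|\psi\|_{\xi_{j,n}}$.

We make this sequence homogeneous by the usual model-theoretic device of iterated limits. Fix a non-principal ultrafilter $\mathcal{U}$ on $\N$, and read $(\mathcal{U}n)$ as ``for a set of $n$ that belongs to $\mathcal{U}$''. For rationals $p_1<\cdots<p_r$, put $y_1[p_1]+\cdots+y_r[p_r]$ in $J$ if and only if
\[
(\mathcal{U}n_1)\cdots(\mathcal{U}n_r) \quad h_{n_1}(y_1)*\cdots*h_{n_r}(y_r)=0.
\]
Zero letters do not affect this condition, so $J$ is well defined and satisfies (H1).

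Consider an instance of the cut condition or of (C1)--(C6). It involves only finitely many positions $p_1<\cdots<p_r$, and the prefix of quantifiers commutes with the Boolean connectives. For any fixed $n_1,\ldots,n_r$, the words on these positions whose product is $0$ form a cut by Lemma \ref{LEMA: basic}, and they satisfy (C1)--(C5) by the definition of truth values. By \eqref{EQ: approximation}, an instance of (C6) with $p=p_t$ holds as soon as $n_t$ exceeds $n_1,\ldots,n_{t-1}$ and the sum of the coordinates of $x$. Thus $J$ is an adequate cut of $W(\Q)$, and $J \cap W(5)$ gives (2).

Assume (2), and let $J$ be an adequate cut of $W(5)$. Then $\widehat{J}$ is adequate too. Indeed, an instance of (C1)--(C6) concerns the colours of at most three words. Choose $\pi\colon \Q \to [5]$ that preserves these colours, by Theorem \ref{TEO: extension}. In the case of (C6) with $x \neq 0$, let $\pi$ also jump at the last point of the support of $x$. Then $\pi$ maps the instance to an instance of the same condition in $W(5)$, which holds.

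Take the complete IMTL-chain $\mathbf{A}(\widehat{J})$ and the universe $\{0,\ldots,m\} \times \Q$. Define the valuation so that
\[
\|\psi\|_\xi = \overline{\gen{\psi}_\xi}
\]
for the variables $\psi \in \Sigma$. We prove this equality for all $\psi \in \Sigma$ by induction, using Lemma \ref{LEMA: basic}. The cases of $1$, $*$ and $\vee$ follow from (C2) and (C3). The two parts of (C4) give the two inclusions between $\overline{\gen{\neg\psi}_\xi}$ and $\{\gen{\psi}_\xi\}^\perp$. Since $\Q$ has no last element, (C5) and (C6) give
\[
\{\gen{\lozenge\psi_j}_\xi\}^\perp = \bigcap_{\xi'} \{\gen{\psi_j}_{\xi'}\}^\perp,
\]
which settles the case of $\lozenge$. Now (3) follows from (C1).
\end{proof}

To handle all the requirements on a cut of $W(5)$ at once, we put them in a common form. We use variables that each range over some $W(r)$, $0 \leq r \leq 5$. A {\em term} is a sum of at most two fixed unit vectors of $W(5)$ and of expressions $\iota u$, where the $u$ are distinct variables and each $\iota$ is a fixed embedding into $[5]$. A {\em rule} has at most two terms as premises, at most two terms as conclusions, and at most four variables. It states that, for all values of the variables, if every premise is in $J$, then some conclusion is in $J$.

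A set $J \subseteq W(5)$ is an adequate cut if and only if it satisfies a certain list of rules, computable from $(\gamma,\delta)$ in polynomial time. Indeed, (H2) is expressed by the rules
\[
x+\iota u \in J \ \text{ and } \ x'+\kappa v \in J \qquad \text{imply} \qquad x+\iota v \in J \ \text{ or } \ x'+\kappa u \in J,
\]
one for each pair of embeddings $\iota,\kappa\colon [r] \to [5]$. In (C6) we let $x$ range over $W(p-1)$. The other conditions translate directly.

\begin{theorem} \label{TEO: small}
If $W(5)$ has an adequate cut, then it has one whose minimal elements have all their coordinates at most $B$, where $\log B \leq (2k)^{O(k^2)}$.
\end{theorem}

\begin{proof}
Let $J$ be adequate, and let $S$ and $B$ satisfy the hypotheses of Lemma \ref{LEMA: gap}. Take $z$, $w$ and $T$ from that lemma. Let $J' \subseteq J$ be the increasing set generated by the minimal elements of $J$ of weight at most $T$. By the choice of $T$, the sets $J$ and $J'$ contain the same words of weight at most $3T$.

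We claim that $J'$ satisfies every rule that $J$ satisfies. Suppose that, for some values of the variables, the premises are in $J'$ and no conclusion is. Below each premise choose an element of $J$ of weight at most $T$, and write it as a sum of pieces lying below the summands of that premise. Replace the value of each variable by the pointwise maximum of the pieces that it contributes, or by $0$ if there are none. The premises are still in $J$. The values have not increased, so no conclusion is in $J'$. The new values have total weight at most $2T$, so each conclusion has weight at most $2T+2 \leq 3T$. Hence no conclusion is in $J$, and the rule fails for $J$. This proves the claim.

Thus $J'$ is adequate. In its minimal elements, the coordinates with type in $S \cup \{z\}$ are at most $\max\{B,T\}$, since $w(z)=1$. Start with $S := \emptyset$ and $B := 2$, and repeat the construction $k$ times. Each round multiplies $\log B$ by at most $(2k)^{O(k)}$.
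\end{proof}

\subsection{Main upper bound}

We can now derive the first half of the Main Theorem.

\begin{theorem} \label{TEO: upper}
Let $\mathbb{C}$ be $\mathbb{T}$, $\MTL$ or $\IMTL$. The finite consequence relation of $\mathrm{S5}(\mathbb{C})$ is in {\rm coNEXPTIME}.
\end{theorem}

\begin{proof}
We first show that satisfiability of a pair $(\gamma,\delta)$ is in NEXPTIME. Identify $W(5)$ with $\N^d$, where $d := 5k$. Take $M$ as in Theorem \ref{TEO: linear} and $B$ as in Theorem \ref{TEO: small}. Write $x \wedge B$ for the result of truncating the coordinates of $x$ at $B$.

If the pair is satisfiable, there is an adequate cut $J$ such that $x \in J$ if and only if $x \wedge B \in J$. By Theorem \ref{TEO: linear}, for each residue class $\Lambda$ modulo $M$ there is an affine function $h_\Lambda$ that, on $\Lambda \cap \{0,\ldots,B\}^d$, is at least $1$ on $J$ and at most $-1$ off $J$. These are linear inequalities in the $d+1$ coefficients of $h_\Lambda$, with integer entries bounded by $B$. By Cramer's rule and scaling, the coefficients can be taken to be integers with $O(d\log(dB))$ bits.

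The algorithm guesses $M^d$ such functions, which takes exponentially many bits. They define a set $J$: a word $x$ is in $J$ if $h_\Lambda(x \wedge B)>0$, where $\Lambda$ is the class of $x \wedge B$. The algorithm then checks the rules. To look for a violation of a rule, we specify, for each of its at most four terms, which coordinates are at least $B$ and the residues of the others. There are at most $(2M)^{4d}$ cases. Each is a system of linear inequalities with $O(d)$ integer unknowns and exponential binary length, and so is decided in exponential time \cite{Kannan87}. The algorithm accepts if there is no violation. It is correct by Theorem \ref{TEO: models}.

Let $\Gamma$ be finite. Every structure over a complete chain is safe. So, by Theorem \ref{TEO: models}, $\Gamma \nvDash_{\mathrm{S5}(\IMTL)} \varphi$ if and only if the pair $(\bigvee_{\psi \in \Gamma}\neg\psi,\neg\varphi)$ is satisfiable, an empty disjunction being $\neg 1$. This proves the theorem for $\IMTL$.

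For the other two classes, take a new variable $q$, and obtain $\psi^\dagger$ from $\psi$ by replacing $0$ with $\square q$. Let $\Gamma^\dagger$ consist of the formulas $\psi^\dagger$ for $\psi \in \Gamma$, the formula $\square q \imp \square q*\square q$, and the formulas $\square q \imp p$ for the variables $p$ of $\Gamma \cup \{\varphi\}$. It is enough to prove that the following are equivalent:
\[
\text{(a) } \Gamma \nvDash_{\mathrm{S5}(\mathbb{T})} \varphi, \qquad \text{(b) } \Gamma \nvDash_{\mathrm{S5}(\MTL)} \varphi, \qquad \text{(c) } \Gamma^\dagger \nvDash_{\mathrm{S5}(\IMTL)} \varphi^\dagger.
\]

Clearly (a) implies (b). Given a countermodel for (b) over $\mathbf{A}$, we use the disconnected rotation of $\mathbf{A}$ \cite{Jenei03}. Put a reversed copy $\{a': a \in A\}$ of $A$ below $A$, and extend the product by $a*b' := (a \imp b)'$ and $a'*b' := 1'$. This is an IMTL-chain with $\neg a=a'$. On $A$ it has the original product, residuum, and non-empty infima and suprema. Give $q$ the constant value $0^\mathbf{A}$. Then $\psi^\dagger$ has the old value of $\psi$, for every subformula $\psi$ of $\Gamma \cup \{\varphi\}$. So the pair associated with $\Gamma^\dagger$ and $\varphi^\dagger$ is satisfiable, and (c) holds.

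If (c) holds, take a countermodel with countable universe over a complete chain. The value $c$ of $\square q$ is idempotent, so the interval $[c,1]$ is a complete MTL-chain with bottom $c$. It contains the values of the variables of $\Gamma \cup \{\varphi\}$. Giving the remaining variables the value $1$, we obtain a countermodel for (b). The values of all formulas in it generate a countable subchain, over which the structure is still safe and has the same truth values. The embedding of \cite{MO02} now gives (a).
\end{proof}

\begin{corollary} \label{COR: finite}
If a finite consequence of length $n$ fails in {\rm MTL} or in {\rm IMTL}, then it fails in a chain of the corresponding kind with at most $2^{2^{O(n^2\log n)}}$ elements.
\end{corollary}

\begin{proof}
In the absence of modalities we may use $q$ in place of $\square q$ in the last proof. Then $m=0$ and $k=O(n)$. Restrict the cut of Theorem \ref{TEO: small} to $W(1)$, obtaining a cut $J$. The induction in Theorem \ref{TEO: models} gives a countermodel over $\mathbf{A}(J)$, or over an interval of it in the case of MTL. The set $\{u\}^\perp$ depends only on $u \wedge B$, and these sets form a chain. So $\mathbf{A}(J)$ has at most $(B+1)^k+1$ elements.
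\end{proof}

\section{The lower bound for logics based on MTL-chains}

Theorem \ref{TEO: linear} says nothing about a subset of $\{0,1\}^d$, which meets each residue class at most once. In this section we show that the cuts of such sets can encode a propositional formula of exponential size. We begin by turning a question about these cuts into a formula of MTL.

\begin{lemma} \label{LEMA: formula}
Let $C \subseteq \{0,1\}^d$ be the set of solutions of a given CNF formula, and let $J_0$ and $K_0$ be given non-empty lists of points of $C$. One can compute in polynomial time a formula $\theta$ without modalities such that the following are equivalent:
\begin{enumerate}[$(1)$] \itemsep0em
\item some cut of $C$ contains $J_0$ and is disjoint from $K_0$;
\item $\theta$ fails in a finite IMTL-chain;
\item $\theta$ fails in an MTL-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the free commutative monoid with one coordinate for each of the $2d$ literals and one for each clause. Consider the equations
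\[
y_\lambda+y_{\neg\lambda}=1 \quad \text{for each literal } \lambda, \qquad y_c+\sum_{\lambda \in c}y_{\neg\lambda}=|c|-1 \quad \text{for each clause } c.
\]
Their solutions in $W$ are the points $\hat{x}$, for $x \in C$, where $\hat{x}_\lambda$ is the truth value of $\lambda$ under $x$, and $\hat{x}_c+1$ is the number of true literals of $c$. The map $x \mapsto \hat{x}$ is affine and keeps the coordinates of $x$. So it preserves and reflects equations of the form $a+a'=b+b'$. Take a propositional variable $p_i$ for each coordinate of $W$, write $p^y$ for the product of the powers $p_i^{y_i}$, and put
\[
\theta := \bigwedge_{b \in K_0}p^{\hat{b}} \imp \bigvee_{a \in J_0}p^{\hat{a}}.
\]

Clearly (2) implies (3). If $\theta$ fails under a valuation, let $c$ be the value of its consequent. By Lemma \ref{LEMA: basic}, the points $x \in C$ for which $p^{\hat{x}}$ has value at most $c$ form a cut. This cut satisfies (1).

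Let $J$ be a cut as in (1). For $y \in W$, let $F(y)$ be the vector formed by the sum of the left sides of all the equations, followed by the left sides themselves. Let $F_0$ be the corresponding vector for the right sides. Using the lexicographic order, put
\[
J^+ := \{y \in W: F(y)>F_0\} \cup \{\hat{x}: x \in J\}.
\]
The map $F$ is additive. We have $F \geq F_0$ on $J^+$ and $F \leq F_0$ off $J^+$. Hence in a failure of the cut condition all four points would satisfy $F=F_0$, which is impossible since $J$ is a cut of $C$. Every unit vector increases the first entry of $F$, so $J^+$ is increasing and has finite complement. The members of $\mathbf{A}(J^+)$ contain $J^+$, so this IMTL-chain is finite. Evaluate the variables so that $p^y$ has the value $\overline{y}$. By Lemma \ref{LEMA: basic}, the consequent of $\theta$ is $0$ and its antecedent is not. This proves (2).
\end{proof}

We reduce from the following problem. An instance consists of a number $\ell \geq 1$ and a CNF formula in $n \geq 4\ell$ variables, with set of solutions $\Omega \subseteq \{0,1\}^n$. Split the first $4\ell$ bits of $\omega \in \Omega$ into strings $u_1(\omega),\ldots,u_4(\omega)$ of length $\ell$. A {\em good assignment} is a map $\sigma\colon \{0,1\}^\ell \to \{0,1\}$ such that $\sigma(0^\ell)=0$, $\sigma(1^\ell)=1$, and
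\[
\bigl(\sigma(u_1(\omega)),\ldots,\sigma(u_4(\omega))\bigr) \neq (1,1,0,0) \qquad \text{for every } \omega \in \Omega.
\]

\begin{lemma} \label{LEMA: source}
It is {\rm NEXPTIME}-hard to decide whether there is a good assignment.
\end{lemma}

\begin{proof}
Take a 3CNF formula given by a circuit. Use strings of a suitable polynomial length $\ell$ to name $\bot := 0^\ell$, $\top := 1^\ell$, the literals, and a new variable $r_c$ for each clause $c$. Consider the quadruples
\[
(\top,\top,\lambda,\neg\lambda), \qquad (\lambda,\neg\lambda,\bot,\bot), \qquad (\top,\top,\lambda_1,r_c), \qquad (r_c,r_c,\lambda_2,\lambda_3),
\]
for all literals $\lambda$ and all clauses $c=\lambda_1\vee\lambda_2\vee\lambda_3$. The formula is satisfiable if and only if some $\sigma$ with $\sigma(\bot)=0$ and $\sigma(\top)=1$ avoids the pattern $(1,1,0,0)$ on all of them. A circuit of polynomial size recognizes these quadruples. Adding one bit for each of its gates gives the required CNF formula.
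\end{proof}

\subsection*{Construction of the set $C$}

Fix an instance. For a vector $\omega$ of zeros and ones, let $q(\omega)$ be the matrix $\omega\omega^\mathsf{T}$, which has $\omega$ on its diagonal. We need the following standard property of this quadratic code:
\begin{equation} \label{EQ: sidon}
q(\alpha)+q(\beta)=q(\alpha')+q(\beta') \quad \text{implies} \quad \{\alpha,\beta\}=\{\alpha',\beta'\}.
\end{equation}
Indeed, the diagonals give $\alpha+\beta=\alpha'+\beta'$. The identity $(\alpha-\beta)(\alpha-\beta)^\mathsf{T}=2q(\alpha)+2q(\beta)-(\alpha+\beta)(\alpha+\beta)^\mathsf{T}$ then gives $\alpha-\beta=\pm(\alpha'-\beta')$.

A point of $C$ will have the form $(\varepsilon,\tau,y,t)$. It consists of a {\em marker} $\varepsilon \in \{0,1\}^5$, a {\em tag} $\tau \in \{0,1\}^4$, {\em data} $y \in \{0,1\}^m$, and a {\em clock} $t \in \{0,1\}^{2m}$, where $m := \ell^2+3n^2+n$. The data are divided into five blocks of lengths $\ell^2,n^2,n^2,n^2,n$. For $u \in \{0,1\}^\ell$ and $\omega \in \Omega$ put
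\begin{align*}
\tau_0 &:= (1,0,0,0), & D_0(u) &:= (q(u),0,0,0,0), \\
\tau_1 &:= (0,1,0,0), & D_1(\omega) &:= (0,q(\omega),0,0,0), \\
\tau_2 &:= (0,1,1,1), & D_2(\omega) &:= (0,q(\omega),q(\omega),q(\omega),0), \\
\tau_3 &:= (0,1,1,0), & D_3(\omega) &:= (0,q(\omega),q(\omega),0,0), \\
\tau_4 &:= (0,1,0,1), & D_4(\omega) &:= (0,q(\omega),0,q(\omega),0),
\end{align*}
and $E(\omega) := (0,0,0,0,\omega)$. Let $\varepsilon_1,\ldots,\varepsilon_5$ be the unit vectors of $\{0,1\}^5$. The set $C$ has three kinds of points.

The {\em main points} are $P_0(u) := (0,\tau_0,D_0(u),0)$ and $P_i(\omega) := (0,\tau_i,D_i(\omega),0)$ for $1 \leq i \leq 4$. The colour of $P_0(u)$ will be $\sigma(u)$. Note that
\begin{equation} \label{EQ: square}
P_1(\omega)+P_2(\omega)=P_3(\omega)+P_4(\omega).
\end{equation}
For $i=1,2$, put $P_i^-(\omega) := P_0(u_i(\omega))$ and $P_i^+(\omega) := P_i(\omega)$. For $i=3,4$, put $P_i^-(\omega) := P_i(\omega)$ and $P_i^+(\omega) := P_0(u_i(\omega))$. Write $\tau_i^\pm$ and $D_i^\pm(\omega)$ for the tag and the data of $P_i^\pm(\omega)$. The other two kinds of points serve to enforce
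\begin{equation} \label{EQ: link}
P_i^-(\omega) \in J \quad \text{implies} \quad P_i^+(\omega) \in J, \qquad \text{for } 1 \leq i \leq 4 \text{ and } \omega \in \Omega.
\end{equation}

Let $t^* := 1^m0^m$, and order clocks pointwise. The {\em link points} are the members of the following sets, for $1 \leq i \leq 4$:
\begin{align*}
L_i^+ &:= \{(\varepsilon_i,\tau_i^+,y,t): y \text{ arbitrary},\ t<t^*\} \cup \{(\varepsilon_i,\tau_i^+,D_i^+(\omega)+E(\omega),t^*): \omega \in \Omega\}, \\
L_i^- &:= \{(\varepsilon_i,\tau_i^-,y,t): y \text{ arbitrary},\ t>t^*\} \cup \{(\varepsilon_i,\tau_i^-,D_i^-(\omega)+E(\omega),t^*): \omega \in \Omega\}.
\end{align*}
The {\em clock points} are all the points $(\varepsilon_5,0,y,t)$. They will let a colour spread along paths of solutions that change few bits at a time, an idea familiar from the connectivity problem for CNF formulas \cite{GKMP09}.

The set $C$ is defined by a CNF formula computable in polynomial time. To see this, fix one of the fourteen pairs of marker and tag in use. The relevant $u$ or $\omega$ can be read from a diagonal or from the last block. So the data are described by the clauses for $\Omega$ and by equations in at most three bits. For $L_i^+$ we require the last $m$ clock bits to be $0$, and we weaken each clause on the data by the disjunct ``one of the first $m$ clock bits is $0$''. The set $L_i^-$ is handled symmetrically. Finally, we make each clause conditional on its marker and tag, and we exclude the unused values of these nine bits.

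Write $|\cdot|$ for the number of ones. The two lists are:
\begin{itemize} \itemsep0em
\item $J_0$: the point $P_0(1^\ell)$, the points $(\varepsilon_i,\tau_i^+,0,0)$ for $1 \leq i \leq 4$, and the clock points with $|y| \leq 1$ and $|t|=1$;
\item $K_0$: the point $P_0(0^\ell)$, the points $(\varepsilon_i,\tau_i^-,0,1^{2m})$ for $1 \leq i \leq 4$, and the clock points with $|y| \leq 1$ and $t=0$.
\end{itemize}

\begin{lemma} \label{LEMA: reduction}
There is a good assignment if and only if some cut of $C$ contains $J_0$ and is disjoint from $K_0$.
\end{lemma}

\begin{proof}
Let $J$ be such a cut. The listed clock points show that turning on one clock bit, while changing at most one data bit, is a step of $J$. With $m$ such steps we can go, inside $L_i^+$, from $(\varepsilon_i,\tau_i^+,0,0)$ to any point with clock $t^*$. So those points are in $J$. Likewise we can go, inside $L_i^-$, from any point with clock $t^*$ to $(\varepsilon_i,\tau_i^-,0,1^{2m})$. So those points are not in $J$. Subtracting the two points that correspond to $\omega$, we see that $P_i^+(\omega)-P_i^-(\omega)$ is a step. Thus \eqref{EQ: link} holds.

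Put $\sigma(u) := 1$ if $P_0(u) \in J$, and $\sigma(u) := 0$ otherwise. If the pattern $(1,1,0,0)$ occurred at $\omega$, then \eqref{EQ: link} would give $P_1(\omega),P_2(\omega) \in J$ and $P_3(\omega),P_4(\omega) \notin J$. This contradicts \eqref{EQ: square}. Hence $\sigma$ is good.

Conversely, let $\sigma$ be good. Put in $J$ the clock points with $t \neq 0$, all points of the sets $L_i^+$, and the points $P_0(u)$ with $\sigma(u)=1$. For each $\omega \in \Omega$, choose an index at which the pattern of $\sigma$ differs from $(1,1,0,0)$. Change that one entry of $(1,1,0,0)$, and put $P_i(\omega)$ in $J$ if the $i$-th entry of the result is $1$. No other point is put in $J$. Then $J$ contains $J_0$, is disjoint from $K_0$, and satisfies \eqref{EQ: link}. Moreover, it contains an odd number of the points $P_1(\omega),\ldots,P_4(\omega)$.

Suppose that $a+a'=b+b'$ with $a,a' \in J$ and $b,b' \in C \setminus J$. A sum of two markers determines its summands. So, exchanging $b$ and $b'$ if necessary, we may assume that $a$ and $b$ have the same marker, and that so do $a'$ and $b'$. Let $v := a-b=b'-a'$. There are three cases, according to the tag of $v$.

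{\em Case 1: the tag is $0$.} Link points with the same marker and tag have the same colour, so none of the four points is a link point. Hence the clocks of $a-b$ and $a'-b'$ are non-negative, and they are non-zero in the case of clock points. Their sum is $0$, so all four points are main points. Since $q$ is injective, the blocks in which $v$ is non-zero determine the tag of $a$ and $b$, and also the tag of $a'$ and $b'$. Thus all four tags agree. Now \eqref{EQ: sidon} gives $\{a,a'\}=\{b,b'\}$, a contradiction.

{\em Case 2: the tag is $\pm(\tau_i-\tau_0)$ with $1 \leq i \leq 4$.} These eight vectors are distinct. Exchanging the two pairs if necessary, we assume that the tag is $\tau_i^+-\tau_i^-$. Then $a'-b'$ has tag $\tau_i^--\tau_i^+$, whereas a point of $L_j^+$ minus a point of $L_j^-$ has tag $\tau_j^+-\tau_j^-$. So $a'$ and $b'$ are main points, with tags $\tau_i^-$ and $\tau_i^+$ respectively. Two main points with these tags use disjoint blocks, so their difference determines them. If $a$ and $b$ were main points, we would therefore get $a=b'$. Hence $a \in L_i^+$ and $b \in L_i^-$. The clock and the last block of $v=b'-a'$ vanish. So $a$ and $b$ both have clock $t^*$, and they correspond to the same $\omega$. Thus $v=P_i^+(\omega)-P_i^-(\omega)$, which gives $a'=P_i^-(\omega)$ and $b'=P_i^+(\omega)$. This contradicts \eqref{EQ: link}.

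{\em Case 3: the tag is $\tau_i-\tau_j$ with distinct $i,j \geq 1$.} All four points are main points with tags among $\tau_1,\ldots,\tau_4$, which are the vertices of a square. If $a,a'$ have the same pair of tags as $b,b'$, then exchanging $b$ and $b'$ leads to Case 1. Otherwise the two pairs of tags are the diagonals of the square, and the equation has the form $P_1(\omega_1)+P_2(\omega_2)=P_3(\omega_3)+P_4(\omega_4)$. The third and fourth blocks give $\omega_2=\omega_3=\omega_4$, and the second block then gives $\omega_1=\omega_2$. So exactly two of the four points $P_i(\omega_1)$ are in $J$, a contradiction.
\end{proof}

\subsection*{Main lower bound}

\begin{theorem} \label{TEO: lower}
Let $\mathbb{C}$ be $\mathbb{T}$, or any class of MTL-chains that contains the finite IMTL-chains. The set of theorems of $\mathrm{S5}(\mathbb{C})$ without modalities is {\rm coNEXPTIME}-hard.
\end{theorem}

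\begin{proof}
By Lemmas \ref{LEMA: formula} and \ref{LEMA: reduction}, from an instance of the problem in Lemma \ref{LEMA: source} we can compute in polynomial time a formula $\theta$ with the following properties. If there is no good assignment, $\theta$ holds in every MTL-chain. If there is one, $\theta$ fails in a finite IMTL-chain, and hence also in a member of $\mathbb{T}$ into which that chain embeds.
\end{proof}

Theorems \ref{TEO: upper} and \ref{TEO: lower} together prove the Main Theorem.

\subsection*{The bounded universe case}

Fix an integer $N \geq 1$. As in \cite{CDS24}, let $\mathrm{S5}_N(\mathbb{C})$ be the logic obtained by allowing only structures with at most $N$ points.

\begin{corollary} \label{COR: bounded}
Let $\mathbb{C}$ be $\mathbb{T}$, $\MTL$ or $\IMTL$. The set of theorems and the finite consequence relation of $\mathrm{S5}_N(\mathbb{C})$ are {\rm coNEXPTIME}-complete.
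\end{corollary}

\begin{proof}
The theorems without modalities do not depend on $N$, so hardness follows from Theorem \ref{TEO: lower}. For the upper bound, we may repeat points and so assume that the universe is $[N]$. Given $\Gamma$ and $\varphi$, take a variable $p_{\psi,i}$ for each subformula $\psi$ and each $i \in [N]$. As premises take the variables $p_{\psi,i}$ with $\psi \in \Gamma$, together with the equivalences that express the definition of truth values, such as $p_{\psi*\chi,i} \leftrightarrow p_{\psi,i}*p_{\chi,i}$ and $p_{\square\psi,i} \leftrightarrow \bigwedge_j p_{\psi,j}$. Then $\Gamma \vDash_{\mathrm{S5}_N(\mathbb{C})} \varphi$ if and only if $\bigwedge_i p_{\varphi,i}$ follows from these premises over $\mathbb{C}$. This reduction takes polynomial time, so Theorem \ref{TEO: upper} applies.
\end{proof}

\end{document}
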